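\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{How close is the estimator of the skewness\\ of a Skew Brownian motion to its limit law?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Skew Brownian motion with parameter $\theta$ is sampled at $n$ equally spaced times of a fixed interval. For fixed $\theta$, the maximum likelihood estimator is known to be asymptotically mixed normal. We prove that its Kolmogorov distance to the limit is of exact order $\min\{1,|\theta|N^{-1/2}+N^{-1}\}$, where $N=(1-\theta^2)\sqrt n$, simultaneously for all $n$ and all $\theta\in(-1,1)$. This follows from an explicit Edgeworth expansion with a uniform remainder $O(1/N)$. When $N$ stays bounded, we find a mixed Poisson limit. For a process started at zero, we also show that the quadratic risk is of order $n^{-1/2}\log n$, with a constant that is locally minimax.
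\end{abstract}

\noindent\textbf{Keywords:} Skew Brownian motion, maximum likelihood, Berry--Esseen bound, Edgeworth expansion, local time.

\section{Introduction}

Given a Brownian motion $B$, a point $x\in\RR$ and $\theta\in[-1,1]$, the equation
\begin{equation}\label{eq:sbm}
X_t=x+B_t+\theta\ell_t,
\end{equation}
in which $\ell_t$ is the symmetric local time of $X$ at zero, has a unique strong solution \cite{HS}. This is the Skew Brownian motion (SBm). Each of its excursions is positive with probability $(1+\theta)/2$, which makes it the basic model of diffusion across a permeable barrier; see the survey \cite{L}. We consider the estimation of $\theta$ from $X_{1/n},X_{2/n},\dots,X_1$. Other time horizons reduce to this one by scaling.

Lejay, Mordecki and Torres \cite{LMT} proved that, for $\theta=0$, the maximum likelihood estimator (MLE) converges at rate $n^{1/4}$ to a normal law mixed by the local time. Their proof uses limit theorems of Jacod \cite{J}. They later obtained consistency for general $\theta$ \cite{LMT2}. Mazzonetto \cite{M} extended Jacod's theorems to the SBm, and Lejay and Mazzonetto \cite{LM} deduced the mixed normal limit for each fixed $\theta\in(-1,1)$. To our knowledge this is the strongest earlier result on the MLE. It comes with a series expansion of the estimator, but with no bound on the distance between the laws. In \cite{LM} this distance is studied numerically, its rate of decay is seen to depend on $\theta$, and the question is left for further study. The same paper points out a boundary layer near $\theta=\pm1$, where the coefficients of the series explode.

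Our main result settles the question, with upper and lower bounds that match over the whole range of $n$ and $\theta$. The effective sample size is $N=(1-\theta^2)\sqrt n$. For fixed $\theta$ the distance is of order $n^{-1/4}$, except for the Brownian motion, where it is of order $n^{-1/2}$. The mixed normal approximation is valid if and only if $N\to\infty$, and we identify the limit in the remaining regime. The remainder in our expansion is also small enough to give the quadratic risk, although the limit law has infinite variance.

Edgeworth expansions for Markov chains are usually obtained by Nagaev's perturbation method \cite{N,FHL}, which needs a spectral gap. The SBm is null recurrent and has none. We perturb the singularity of the resolvent instead, in the spirit of Darling and Kac \cite{DK}, and recover finite times by a contour integral as in singularity analysis \cite{FO}. We do not use the limit theorems of \cite{J,M}.

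Section~\ref{sec:mle} states and proves the main theorem. Section~\ref{sec:limit} gives the stable limits when the parameter varies with $n$. Section~\ref{sec:risk} deals with tests and with the risk, and Section~\ref{sec:conclusion} concludes. The classical results that we use are stated in the Appendix.

\section{The maximum likelihood estimator}\label{sec:mle}

Write $p(t,\cdot)$ for the centred normal density of variance $t$, $\varphi=p(1,\cdot)$, and $\Phi$ for the standard normal distribution function. Unless otherwise stated, the positive constants $c,C$ and those implied by $O(\cdot)$ and $\asymp$ are absolute. In particular they do not depend on $n$, $\theta$ or $x$.

The process $Y_t=\sqrt nX_{t/n}$ is an SBm started at $y=\sqrt n\,x$, with local time $\Lambda_t=\sqrt n\,\ell_{t/n}$. We observe $Y_1,\dots,Y_n$. By (A1) in the Appendix, the transition operator $Q$ of this chain has kernel
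\[
q(u,w)=\varphi(w-u)\bigl(1+\theta h(u,w)\bigr),\qquad h(u,w)=\sgn(w)e^{-2(uw)^+}.
\]
The MLE $\theta_n$ maximizes $Z_n(t)=\prod_{i=1}^n(1+th(Y_{i-1},Y_i))$ over $t\in[-1,1]$. Introduce the score
\[
S_n(t)=\sum_{i=1}^nk_t(Y_{i-1},Y_i),\qquad k_t=\frac{h}{1+th}.
\]
Since $\log Z_n$ is strictly concave,
\begin{equation}\label{eq:switch}
\{\theta_n\le t\}=\{S_n(t)\le0\},\qquad |t|<1.
\end{equation}
The operator $Q'=\partial_\theta Q$ has kernel
\begin{equation}\label{eq:Qprime}
q(u,w)k_\theta(u,w)=\sgn(w)\varphi(|u|+|w|),\qquad\text{so that }Q'1=0.
\end{equation}
For functions $f$ of one variable and $g$ of two variables, set
\[
m(f)=\int(1+\theta\sgn u)f(u)\vd u,\qquad
\langle g\rangle=\iint(1+\theta\sgn u)q(u,w)g(u,w)\vd u\vd w .
\]
For $|\theta|<1$ we define
\[
I=I(\theta)=\langle k_\theta^2\rangle,\qquad J=J(\theta)=\langle k_\theta^3\rangle,\qquad
\eps=1-\theta^2,\qquad N=\eps\sqrt n .
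\]
Let $\ell=\ell_1$ and $A=\{\ell>0\}$. Up to a null set, $A$ is the event that $x+B$ hits zero before time $1$. It has probability one if $x=0$, and outside $A$ the path does not depend on $\theta$. With $W$ a Brownian motion independent of $B$, put
\[
\Xi_n=n^{1/4}\sqrt{I(\theta)}\,(\theta_n-\theta),\qquad \Upsilon=\frac{W(\ell)}{\ell}\quad\text{on }A .
\]
The law of $\Upsilon$ does not depend on $\theta$. Here is our main result.

\begin{theorem}\label{thm:1}
For each $x\in\RR$ there are constants $0<c_x\le C_x$ such that, for all $n\ge1$ and all $\theta\in(-1,1)$,
\[
c_x\,r_n(\theta)\le\sup_{z\in\RR}\bigl|\PP_\theta(\Xi_n\le z\mid A)-\PP(\Upsilon\le z\mid A)\bigr|\le C_x\,r_n(\theta),
\]
where
\[
r_n(\theta)=\min\Bigl\{1,\ \frac{|\theta|}{\sqrt N}+\frac1N\Bigr\},\qquad N=(1-\theta^2)\sqrt n .
\]
\end{theorem}

We will deduce it from a more precise statement. Let
\begin{gather*}
F(z)=\EE[\Phi(z\sqrt\ell);A],\qquad
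H_0(z)=\EE[\ell^{-1/2}\varphi(z\sqrt\ell);A],\qquad H_1(z)=z^2F'(z),\\
\alpha(\theta)=\frac{3I'(\theta)+4J(\theta)}{6I(\theta)^{3/2}},\qquad
\beta(\theta)=\frac{3I'(\theta)+2J(\theta)}{6I(\theta)^{3/2}} .
\end{gather*}

\begin{theorem}\label{thm:2}
There is an absolute constant $C$ such that, for all $n\ge1$, $\theta\in(-1,1)$ and $x,z\in\RR$,
\[
\Bigl|\PP_\theta(\Xi_n\le z,\,A)-F(z)-\frac{\alpha(\theta)H_0(z)+\beta(\theta)H_1(z)}{n^{1/4}}\Bigr|\le\frac CN .
\]
\end{theorem}

\begin{remark}
The normalization is that of \cite{LM}, where $I(\theta)^{-1/2}$ is called $s(\theta)$. The factor $\sqrt{I(0)}$ is missing from the first arXiv version of \cite{LMT}.
\end{remark}

On $(0,\infty)$ the law of $\ell$ has density $2\varphi(|x|+l)\le2\varphi(l)$. Differentiating under the integral sign gives, for $i,j\in\{0,1\}$,
\begin{equation}\label{eq:FH}
|F^{(j+1)}(z)|\le C(1+|z|)^{-j-3},\qquad |H_i^{(j)}(z)|\le C(1+|z|)^{-j-1}.
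\end{equation}
We also need the entire function $M(\omega)=\EE[e^{-\omega\ell};A]$. In the closed sector $\Sigma=\{re^{i\phi}:r\ge0,\ |\phi|\le2\pi/3\}$ it satisfies
\begin{equation}\label{eq:M}
|M^{(j)}(\omega)|\le C(1+|\omega|)^{-j-1},\qquad 0\le j\le3 .
\end{equation}
To see this for $\Im\omega\ge0$, rotate the line of integration to $l=re^{-i\pi/5}$. There $|\varphi(|x|+l)|\le e^{-cr^2}$ and $\Re(\omega l)\ge c|\omega|r$. The other case follows by conjugation.

\subsection{Some results on the coefficients}

\begin{lemma}\label{lem:coef}
For $|\theta|<1$ we have $\eps I\asymp1$, $\ \eps^2(|I'|+|J|)\le C|\theta|$, and $|\alpha|+|\beta|\asymp|\theta|/\sqrt\eps$.
\end{lemma}

\begin{proof}
Let $U=e^{-2uw}$, where $(u,w)$ has the probability density $e^{-(u+w)^2/2}$ on $(0,\infty)^2$. Using \eqref{eq:Qprime} in each of the four quadrants,
\[
\langle k_\theta^j\rangle=\frac1{\sqrt{2\pi}}\sum_\pm(\pm1)^j
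\Bigl[\frac{1\mp\theta}{(1\pm\theta)^{j-1}}+(1\pm\theta)\,\EE\frac{U^{j-1}}{(1\pm\theta U)^{j-1}}\Bigr].
\]
Hence
\begin{align*}
I&=\sqrt{\frac2\pi}\Bigl[\frac{1+\theta^2}{1-\theta^2}+\EE\frac{U(1-\theta^2U)}{1-\theta^2U^2}\Bigr],\\
J&=-\theta\sqrt{\frac2\pi}\Bigl[\frac{3+\theta^2}{(1-\theta^2)^2}-\EE\frac{U^2(1-2U+\theta^2U^2)}{(1-\theta^2U^2)^2}\Bigr].
\end{align*}
The first expectation lies in $[0,1]$, so $\eps I\asymp1$. The upper bounds follow from $1-\theta^2U^2\ge\eps$. The second expectation is at most $1$, because $1-2U+\theta^2U^2\le(1-U)^2\le(1-\theta^2U^2)^2$. Thus $|J|\ge c|\theta|/\eps^2$, and we conclude from $\alpha-\beta=J/(3I^{3/2})$.
\end{proof}

\subsection{Perturbations of the transition operator}

In this subsection $\theta\in[-1,1]$. Let $\cD\subset\mathcal B\subset\cE$ be the Banach spaces of complex Borel functions with respective norms $\sup e^{2|u|}|f(u)|$, $\sup|f(u)|$ and $\sup e^{-|u|}|f(u)|$. For $\Re\lambda>0$ let $R_\lambda=\sum_{j\ge0}e^{-j\lambda}Q^j$. We write $\lambda=s^2/2$, where $s$ is the principal root when $\lambda\notin(-\infty,0]$.

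\begin{lemma}\label{lem:res}
\begin{itemize}
\item[\rm(a)] $R_\lambda:\cD\to\mathcal B$ extends analytically to $\lambda\notin(-\infty,0]+2\pi i\mathbb Z$. The extension is $2\pi i$-periodic and is locally bounded, uniformly in $\theta$.
\item[\rm(b)] There are operators $P_s:\cD\to\mathcal B$ and $K_s:\cD\to\cE$, analytic and of norm at most $C$ in the whole disc $|s|<1/2$, such that $P_0f=m(f)$ and, for $\Re s>0$,
\[
R_\lambda f(u)=\frac{e^{-s|u|}}{s}P_sf(u)=\frac{m(f)}s+K_sf(u).
\]
\item[\rm(c)] For $f\in\cD$, we have $m(Q'K_0f)=\int\sgn(u)f(u)\vd u$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of $R_\lambda-\mathrm{Id}$ is $g(w-u)+\theta\sgn(w)g(|u|+|w|)$, with
\[
g(u)=\sum_{j\ge1}e^{-j\lambda}p(j,u)=\frac1{2\pi}\int_\RR\frac{e^{ir|u|}}{e^{\lambda+r^2/2}-1}\vd r .
\]
This proves (a). For $|s|<1/2$ and $\Re s>0$, move the line of integration to $\Im r=1$. The only pole crossed is $r=is$. Therefore $g(u)=e^{-s|u|}/s+g_1(u)$, where $g_1(u)$ is analytic in $|s|<1/2$ and $|g_1(u)|\le Ce^{-|u|}$. It follows that the kernel of $se^{s|u|}(R_\lambda-\mathrm{Id})$ is analytic in this disc, is bounded by $Ce^{|w|}$, and equals $1+\theta\sgn w$ at $s=0$. This gives $P_s$. The Schwarz lemma then bounds $K_sf=(e^{-s|\cdot|}P_sf-m(f))/s$, and (b) is proved.

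As $Q'1=0$, we have $m(Q'K_0f)=\lim_{\lambda\downarrow0}\sum_je^{-j\lambda}m(Q'Q^jf)$. By \eqref{eq:Qprime}, the measure $mQ'$ has the odd density $1+\sgn w-2\Phi(w)$. On odd densities, $Q$ acts as convolution with $\varphi$. So for $j\ge1$ the density of $mQ'Q^j$ is $2\Phi(w/\sqrt j)-2\Phi(w/\sqrt{j+1})$. All these densities have the sign of $w$, and their sum over $j\ge0$ is $\sgn w$. This proves (c).
\end{proof}

For a complex kernel $V$, we set
\[
v=\sup_{u,w}\frac{|V(u,w)|}{\varphi(|u|+|w|)},\qquad v_1=\|V1\|_{\cD}.
\]
Then $V$ maps $\cE$ to $\cD$ with norm at most $Cv$. In particular $v_1\le Cv$.

\begin{proposition}\label{prop:key}
There is an absolute constant $v_0>0$ such that, for $v<v_0$, one can define numbers $\psi$ and $a$ (the latter depending also on $y$) with the following properties. They are analytic in $V$, real when $V$ is real, and
\begin{equation}\label{eq:psi}
|\psi|+|a-1|\le Cv_1,\qquad \psi=-m(V1)-m(VK_0V1)+O(v^2v_1+v_1^2).
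\end{equation}
Moreover, if $\psi\in\Sigma$, then
\begin{equation}\label{eq:key}
(Q+V)^n1(y)=\PP(A^c)+aM(\sqrt n\,\psi)+O(v_1/\sqrt n).
\end{equation}
\end{proposition}

\begin{proof}
Let $G(\lambda)=\sum_{j\ge0}e^{-j\lambda}\bigl((Q+V)^j1(y)-1\bigr)$. For small $v$ this series converges in a neighbourhood of $\{\Re\lambda\ge1\}$. The resolvent identity gives
\begin{equation}\label{eq:G}
G(\lambda)=\frac{R_\lambda f_\lambda(y)}{1-e^{-\lambda}},\qquad\text{where } f_\lambda\in\cD\text{ solves } f_\lambda=e^{-\lambda}V(1+R_\lambda f_\lambda).
\end{equation}
We continue $G$ to the region
\[
\Omega=\bigl\{\lambda\ne0:\ |\Im\lambda|\le\pi,\ \ \tfrac1{32}\cos\tfrac{3\pi}5\le\Re\lambda\le1,\ \ |\arg\lambda|\le\tfrac{3\pi}5\bigr\}.
\]
On $\Omega\cap\{|\lambda|\ge1/64\}$, Lemma~\ref{lem:res}(a) shows that the equation for $f_\lambda$ has a unique solution, given by a Neumann series. So $G$ is analytic and $O(v_1)$ there.

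For $|s|<1/2$, define
\[
g_s=(\mathrm{Id}-e^{-\lambda}VK_s)^{-1}e^{-\lambda}V1\in\cD,\qquad \gamma(s)=m(g_s),\qquad b(s)=P_sg_s(y).
\]
These functions are analytic and $O(v_1)$, and $b(0)=\gamma(0)$. Substitution shows that $f_\lambda=sg_s/(s-\gamma(s))$ solves \eqref{eq:G} when $s\neq\gamma(s)$. This leads to
\begin{equation}\label{eq:G2}
G(\lambda)=\frac{e^{-s|y|}}{1-e^{-\lambda}}\,\frac{b(s)}{s-\gamma(s)} .
\end{equation}
By Rouch\'e's theorem, $s-\gamma(s)$ has exactly one zero in $|s|<2/5$, which we call $-\psi$. Then $\psi=-\gamma(-\psi)=-\gamma(0)+O(v_1^2)$. Expanding the inverse in $g_0$ gives the assertions on $\psi$ in \eqref{eq:psi}. Next,
\[
\frac{b(s)}{s-\gamma(s)}=\frac{s\,\tilde a(s)}{s+\psi}-1,\qquad
\tilde a(s)=\frac{1+(b(s)-\gamma(s))/s}{1-(\gamma(s)-\gamma(-\psi))/(s+\psi)} .
\]
The function $\tilde a$ is analytic and equal to $1+O(v_1)$ for $|s|\le1/3$. Put $a=\tilde a(-\psi)$. By the implicit function theorem $\psi$ and $a$ are analytic in $V$. By uniqueness of the zero they are real for real $V$.

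Assume now that $\psi\in\Sigma$. On $\Omega$ we have $|\arg s|\le3\pi/10<\pi/3$, hence $|s+\psi|\ge c|s|$. So \eqref{eq:G2} continues $G$ to the rest of $\Omega$. Put
\[
G_0(\lambda)=\frac{e^{-s|y|}}{\lambda}\Bigl(\frac{as}{s+\psi}-1\Bigr).
\]
The bracket is $O(v_1(1+|s|^{-1}))$ whenever $|\arg\lambda|\le3\pi/5$. For $|s|\le1/4$ we have $\tilde a(s)-a=O(v_1|s+\psi|)$ and $(1-e^{-\lambda})^{-1}=\lambda^{-1}+O(1)$. Consequently
\begin{equation}\label{eq:GG0}
|G(\lambda)-G_0(\lambda)|\le Cv_1|\lambda|^{-1/2},\qquad\lambda\in\Omega,\ |\lambda|\le1/32 .
\end{equation}

Let $\Gamma$ consist of the two rays $\arg\lambda=\pm3\pi/5$, $|\lambda|\ge1/(32n)$, joined by the arc $|\lambda|=1/(32n)$ that crosses the positive axis. We start from
\[
(Q+V)^n1(y)-1=\frac1{2\pi i}\int_{1-i\pi}^{1+i\pi}e^{n\lambda}G(\lambda)\vd\lambda .
\]
Deform the path into $\Gamma\cap\{|\lambda|\le1/32\}$ together with the two left vertical sides of $\Omega$. The horizontal sides cancel by periodicity. The vertical sides contribute $O(v_1e^{-cn})$, and so does the integral of $e^{n\lambda}G_0$ over $\Gamma\cap\{|\lambda|\geq1/32\}$. With \eqref{eq:GG0} we obtain
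\[
(Q+V)^n1(y)-1=\frac1{2\pi i}\int_\Gamma e^{n\lambda}G_0(\lambda)\vd\lambda+O(v_1/\sqrt n).
\]
By (A2), $G_0$ is the Laplace transform of $t\mapsto\EE[ae^{-\psi\Lambda_t}-1;\Lambda_t>0]$. It is analytic and $O(1/|\lambda|)$ at infinity to the right of $\Gamma$. By Laplace inversion, the last integral term equals $aM(\sqrt n\,\psi)-\PP(A)$.
\end{proof}

\subsection{The characteristic function of the score}

We first show that high frequencies can be discarded at a cost $O(n^{-1/2})$.

\begin{lemma}\label{lem:high}
Let $\eta_0>0$, $\theta\in[0,1)$, $|t|<1$ and $S=S_n(t)$. With a constant depending only on $\eta_0$,
\[
\PP(S\le0,\,A)=\frac{\PP(A)}2-\frac1\pi\int_0^{\eta_0}\Im\EE e^{i\eta S}\,\frac{\mathrm d\eta}\eta+O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first zero of $Y$. The strong Markov property of the Brownian motion gives
\begin{equation}\label{eq:tau}
\EE[(n-\tau)^{-1/2};\tau<n]=\sqrt{2\pi}\,p(n,y)\le n^{-1/2}.
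\end{equation}
Call an odd index $i<n$ \emph{good} if $Y_{i-1},Y_i,Y_{i+1}\in[1,2]$. Let $\nu$ be the number of good indices.

\emph{Step 1: the event $A^c$.} On $A^c$ the path is that of a Brownian motion, so we may compute with $\theta=0$. Let $h_i=|h(Y_{i-1},Y_i)|$. Given the sample, the intervals $[i-1,i]$ contain a zero independently, with probabilities $h_i$. Thus
\[
\EE\Bigl[\sum_i\frac{h_i}{1-h_i};A^c\Bigr]\le\EE_0\sum_ih_i\prod_{j\ne i}(1-h_j)
\le\PP\bigl(\tau<n,\text{ no zero in }(\tau+1,n]\bigr)\le\frac C{\sqrt n},
\]
by (A2) and \eqref{eq:tau}. We have $|k_t|\le|h|/(1-|h|)$, and $h_i\ge e^{-8}$ for a good index. Hence
\begin{equation}\label{eq:Ac}
\EE[|S|;A^c]+\PP(\nu\ge1,A^c)\le Cn^{-1/2}.
\end{equation}

\emph{Step 2: for each $\varrho\in(0,1)$,}
\begin{equation}\label{eq:nu}
\EE[\varrho^\nu;A]\le C_\varrho\, n^{-1/2}.
\end{equation}
Let $\tau_0=\tau$, and let $\tau_{j+1}$ be the first zero after $\tau_j+5$. Let $\chi_j$ be the indicator that $Y_{i-1},Y_i,Y_{i+1}\in[1,2]$ for the odd integer $i\in[\tau_j+2,\tau_j+4)$. Condition on the past at time $\tau_j$. As $\theta\ge0$, the probability that $\chi_j=1$ is at least $c$, so the mean of $\varrho^{\chi_j}$ is at most some $\varrho_1<1$. The probability that $\tau_{j+1}-\tau_j>r$ is at most $Cr^{-1/2}$.

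Suppose that $n-\tau\ge10$. If $k\geq1$ is the first index with $\tau_k>n-5$, then $\nu\ge\chi_0+\dots+\chi_{k-1}$, and one of the first $k$ gaps $\tau_{j+1}-\tau_j$ exceeds $(n-\tau)/(2k)$. Sum over $k$ and over the position of this gap, and drop the corresponding $\chi_j$. Successive conditioning bounds the mean of $\varrho^\nu$, given the past at time $\tau$, by
\[
C\sum_{k\ge1}k\varrho_1^{k-1}\sqrt{2k/(n-\tau)}\le C_\varrho(n-\tau)^{-1/2}.
\]
The final bound is trivial if $0<n-\tau<10$. So \eqref{eq:nu} follows from \eqref{eq:tau}.

\emph{Step 3: smoothing.} Condition on the set of good indices and on the observations at all other indices. The $Y_i$ with $i$ good are then independent. Their densities on $[1,2]$ are proportional to $q(Y_{i-1},\cdot)q(\cdot,Y_{i+1})$, and have uniformly bounded $C^1$ norms. Each such $Y_i$ enters $S$ only through the term
\[
(e^{2Y_{i-1}Y_i}+t)^{-1}+(e^{2Y_iY_{i+1}}+t)^{-1}.
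\]
As a function of $Y_i$, this term has derivative at most $-c$ and bounded $C^2$ norm. So it has a conditional density whose support, supremum and total variation are uniformly bounded. For $\eta\ge\eta_0$, the modulus of its characteristic function is therefore at most $\min(\varrho,C/\eta)$, with $\varrho=\varrho(\eta_0)\in[1/2,1)$. By \eqref{eq:Ac} and \eqref{eq:nu},
\begin{equation}\label{eq:highfreq}
\bigl|\EE[e^{i\eta S};\nu\ge1]\bigr|\le\frac C\eta\,\EE[\varrho^{\nu-1};\nu\ge1]\le\frac{C_\varrho}{\eta\sqrt n},\qquad\eta\ge\eta_0 .
\end{equation}
Also, $S\ne0$ almost surely on $\{\nu\ge1\}$.

By \eqref{eq:Ac} and \eqref{eq:nu}, the events $A$ and $\{\nu\ge1\}$ differ by a set of probability $O(n^{-1/2})$. Hence
\[
2\PP(S\le0,A)=\PP(A)-\EE[\sgn S;\nu\ge1]+O(n^{-1/2}).
\]
Now $\sgn S=\frac2\pi\int_0^\infty\sin(\eta S)\,\mathrm d\eta/\eta$, with bounded partial integrals. By \eqref{eq:highfreq}, we may stop the integral at $\eta_0$ with an error $O(n^{-1/2})$ in the expectation. The truncated integral is $O(\min(1,|S|))$. So \eqref{eq:Ac} and \eqref{eq:nu} allow us to remove the restriction $\nu\ge1$ with the same error.
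\end{proof}

For the other frequencies we use Proposition~\ref{prop:key}. Indeed
\[
\EE e^{i\eta S_n(t)}=(Q+V)^n1(y)\qquad\text{for}\qquad V=q\,(e^{i\eta k_t}-1).
\]
To obtain bounds that are uniform in $\theta$, we write
\[
t=\theta+\delta,\qquad\delta=\eps d,\qquad\eta=\eps\xi .
\]
We have $|k_\theta|\le2/\eps$ and $k_t=k_\theta/(1+\delta k_\theta)$. For complex $|d|\le1/4$, this gives $|k_t|\le2|k_\theta|$ and $|k_t-k_\theta|\le2|\delta|k_\theta^2$. By \eqref{eq:Qprime}, the function $\iota(u)=\int q(u,w)k_\theta(u,w)^2\vd w$ satisfies $\|\iota\|_\cD\le C/\eps$. Using $Q'1=0$, we find that for real $\xi$, and also for complex $|\xi|\le1$,
\begin{equation}\label{eq:v}
v\le C|\eta|,\qquad v_1\le C\eps|\xi|(|\xi|+|d|).
\end{equation}

\begin{lemma}\label{lem:exp}
There are absolute constants $\xi_0,d_0,\eta_0>0$ such that the following holds for $\theta\in[0,1)$ and real $|d|\le d_0$. The constant $\xi_0$ may be fixed as small as we wish, and then so may $d_0$ and $\eta_0$.
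\begin{itemize}
\item[\rm(a)] For $0<\xi\le\xi_0$,
\[
\frac\psi\eps=-i\mu\xi+\frac\sigma2\xi^2+\frac{i\kappa}6\xi^3+c_4\xi^4+O(\xi^5),\qquad
a=1+ia_1\xi+a_2\xi^2+O(\xi^3).
\]
The coefficients are real, bounded and independent of $\xi$. They satisfy $a_1=O(|d|)$ and
\begin{gather*}
\mu=-\eps Id+\eps^2Jd^2+O(|d|^3),\qquad
\sigma=\eps I-2\eps^2(I'+2J)d+O(d^2),\\
\kappa=\eps^2(3I'+4J)+O(|d|).
\end{gather*}
\item[\rm(b)] For $\eps\xi_0\le\eta\le\eta_0$, we have $\psi\in\Sigma$ and $|\psi|\ge c\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:psi} and \eqref{eq:v}, $\psi/\eps$ and $a-1$ are analytic in $(\xi,d)$ on a polydisc of absolute radius, where they are $O(|\xi|(|\xi|+|d|))$. They are real when $i\xi$ and $d$ are real. Cauchy's estimates then give the form of the expansions, the bound on $a_1$ and the uniformity of all remainders.

It remains to find, for a fixed $\theta$, the Taylor polynomial of degree three of $\psi$ in $(\eta,\delta)$. The error term in \eqref{eq:psi} has order four. Since $k_t=k_\theta-\delta k_\theta^2+\delta^2k_\theta^3-\cdots$, we have, up to terms of order four,
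\begin{align*}
m(V1)&=i\eta(-I\delta+J\delta^2)-\tfrac12\eta^2(I-2J\delta)-\tfrac i6\eta^3J,\\
m(VK_0V1)&=i\eta\bigl(-i\eta\delta-\tfrac12\eta^2\bigr)\,m(Q'K_0\iota).
\end{align*}
Differentiate $I=m(\iota)$, using $\partial_\theta(qk_\theta^2)=-qk_\theta^3$. This gives $I'=\int\sgn(u)\iota(u)\vd u-J$. By Lemma~\ref{lem:res}(c), $m(Q'K_0\iota)=I'+J$. Adding the two lines yields $\mu$, $\sigma$ and $\kappa$.

(b) By \eqref{eq:psi} and \eqref{eq:v}, $\psi=\langle1-e^{i\eta k_t}\rangle+O(\eta^2)$. Hence $\Re\psi\ge-C\eta^2$ and
\[
\Im\psi=\langle\eta k_t-\sin(\eta k_t)\rangle-\eta\langle k_t\rangle+O(\eta^2),\qquad|\langle k_t\rangle|\le2|\delta|I\le C|d| .
\]
Consider the first bracket. On $\{w>0\}$ we have $0<k_t\le2$, so this set contributes $O(\eta^3)$. On $\{w<0\}$ the integrand is nonpositive. The quadrant $\{u>0>w\}$ has mass $\eps/\sqrt{2\pi}$, and there $-\eta k_t=\eta/(1-t)\ge\xi/2\ge\xi_0/2$. As $(r-\sin r)/r$ is bounded away from zero for $r\ge\xi_0/2$, this quadrant contributes at most $-c_1\eta$, where $c_1>0$ depends only on $\xi_0$. Thus
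\[
\Im\psi\le-\eta(c_1-Cd_0-C\eta_0),
\]
and it suffices to take $d_0$ and $\eta_0$ small.
\end{proof}

\subsection{Asymptotic development of the law of the MLE}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Changing $X$ into $-X$ changes the signs of $x,\theta,\Xi_n,\alpha,\beta$. As $H_0$ and $H_1$ are even and continuous, we may assume $\theta\ge0$. By \eqref{eq:switch},
\[
\{\Xi_n\le z\}=\{S_n(\theta+\eps d)\le0\}\qquad\text{for}\qquad d=\frac z{\sqrt{N\eps I}},
\]
as long as $|d|\le d_0$, which we assume until the last step. Note that $|d|\asymp|z|/\sqrt N$. For small $d_0$ we also have $|\mu|\asymp|d|$ and $\sigma\asymp1$.

\emph{Step 1: reduction to low frequencies.} For $0<\xi\le\xi_0$ put
\[
\omega=N(-i\mu\xi+\sigma\xi^2/2),\qquad\rho=\xi+|d| .
\]
Then $|\omega|\asymp N\xi\rho$ and $\sqrt n\,\psi=N\psi/\eps=\omega+O(N\xi^3)$. If $\xi_0$ is small, the segment from $\omega$ to $\sqrt n\,\psi$ lies in the right half-plane, at distance at least $cN\xi\rho$ from the origin. In particular \eqref{eq:key} applies. By Lemma~\ref{lem:exp}(b), it therefore applies for all $0<\eta\le\eta_0$.

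Insert \eqref{eq:key} into Lemma~\ref{lem:high}. The error $O(\eta/\sqrt n)$ contributes $O(n^{-1/2})$, which is $O(1/N)$. By \eqref{eq:M}, the range $\eta\ge\eps\xi_0$ contributes at most $C\int_{\eps\xi_0}^\infty n^{-1/2}\eta^{-2}\vd\eta=O(1/N)$. With $\xi_1=\min(\xi_0,\eta_0/\eps)\asymp1$, we are left with
\begin{equation}\label{eq:low}
\PP(\Xi_n\le z,A)=\frac{\PP(A)}2-\frac1\pi\int_0^{\xi_1}\Im\bigl[aM(\sqrt n\,\psi)\bigr]\frac{\mathrm d\xi}\xi+O(1/N).
\end{equation}

\emph{Step 2: expansion of the integrand.} On the segment above, $|M^{(j)}|\le C(N\xi\rho)^{-j-1}$. Taylor's formula, Lemma~\ref{lem:exp}(a) and $a-1=O(\xi\rho)$ give
\begin{equation}\label{eq:taylor}
aM(\sqrt n\,\psi)=(1+ia_1\xi)M(\omega)+\frac{i\kappa}6N\xi^3M'(\omega)+E+O(\xi/N),
\end{equation}
where
\[
E=a_2\xi^2M(\omega)+c_4N\xi^4M'(\omega)-\frac{\kappa^2}{72}N^2\xi^6M''(\omega).
\]
We have $|E|\le C\xi/(N\rho)$. This is not sufficient for $\xi\ge|d|$, but only $\Im E$ matters. Since $M$ is real on the real axis, \eqref{eq:M} gives
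\[
|\Im M^{(j)}(\omega)|\le C|\Im\omega|(\Re\omega)^{-j-2}\le CN|d|\xi\,(N\xi^2)^{-j-2},\qquad j\le2 .
\]
The coefficients in $E$ are real. Thus $\Im E=0$ if $d=0$, and otherwise
\[
|\Im E|\le\frac CN\min\Bigl(\frac\xi{|d|},\frac{|d|}\xi\Bigr).
\]
The integral of this bound against $\mathrm d\xi/\xi$ is $O(1/N)$. So only the first two terms on the right of \eqref{eq:taylor} need be kept in \eqref{eq:low}. They are $O(1/(N\xi))$ for $\xi\ge\xi_1$, so their integral can be extended to $(0,\infty)$ at a cost $O(1/N)$.

\emph{Step 3: Gaussian integrals.} Let $\zeta=-\mu\sqrt{N/\sigma}$. For $\ell>0$,
\begin{align*}
\frac1\pi\int_0^\infty\Im e^{-\omega\ell}\,\frac{\mathrm d\xi}\xi&=\frac12-\Phi(\zeta\sqrt\ell),\qquad\qquad
\frac1\pi\int_0^\infty\Re e^{-\omega\ell}\vd\xi=\frac{\varphi(\zeta\sqrt\ell)}{(N\sigma\ell)^{1/2}},\\
\frac1\pi\int_0^\infty\xi^2\Re e^{-\omega\ell}\vd\xi&=\frac{(1-\zeta^2\ell)\varphi(\zeta\sqrt\ell)}{(N\sigma\ell)^{3/2}} .
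\end{align*}
As $\ell^{1/2}$ and $\ell^{-1/2}$ are integrable on $A$, Fubini's theorem gives
\begin{equation}\label{eq:zeta}
\PP(\Xi_n\le z,A)=F(\zeta)-\frac{a_1H_0(\zeta)}{\sqrt{N\sigma}}+\frac{\kappa\,(H_0-H_1)(\zeta)}{6\sigma^{3/2}\sqrt N}+O(1/N).
\end{equation}
By Lemma~\ref{lem:exp}(a),
\[
\zeta=z\Bigl(1+\frac{\eps(I'+J)}Id+O(d^2)\Bigr)=z+\frac{(I'+J)z^2}{I^{3/2}n^{1/4}}+O(|z|d^2).
\]
For small $d_0$, the number $\zeta$ lies between $z/2$ and $2z$. From \eqref{eq:FH} and $|d|\asymp|z|/\sqrt N$, we see that the term containing $a_1$ in \eqref{eq:zeta} is $O(1/N)$, and that
\begin{align*}
F(\zeta)&=F(z)+\frac{I'+J}{I^{3/2}n^{1/4}}H_1(z)+O(1/N),\\
\frac{\kappa\,(H_0-H_1)(\zeta)}{6\sigma^{3/2}\sqrt N}&=\frac{3I'+4J}{6I^{3/2}n^{1/4}}(H_0-H_1)(z)+O(1/N).
\end{align*}
This proves the theorem for $|z|\le z_0:=d_0\sqrt{N\eps I}$.

\emph{Step 4: the tails.} We have $z_0\asymp\sqrt N$. By \eqref{eq:FH} and Lemma~\ref{lem:coef}, the function $F+n^{-1/4}(\alpha H_0+\beta H_1)$ is $O(1/N)$ on $(-\infty,-z_0]$, and is $\PP(A)+O(1/N)$ on $[z_0,\infty)$. The result at $\pm z_0$ and monotonicity in $z$ give the same estimates for $\PP(\Xi_n\le z,A)$.
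\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\Delta$ be the supremum in the statement. Since $F(z)=\PP(\Upsilon\le z,A)$, the upper bound follows from Theorem~\ref{thm:2} and Lemma~\ref{lem:coef} after division by $\PP(A)=2\Phi(-|x|)$.

For the lower bound we may take $\theta\ge0$. As $\theta_n\le1$, we always have $\Xi_n\le C\sqrt N$. On the other hand, the density of $\ell$ is positive at $0+$, so $\PP(\Upsilon>z\mid A)\ge c_x(1+z)^{-2}$ for $z\ge0$. Hence
\begin{equation}\label{eq:lower}
\Delta\ge c_x\min(1,1/N).
\end{equation}
This is enough if $N\le1$. Next, $H_1(0)=0$, while $H_0(0)>0$ and $H_1(1)>0$. Therefore
\[
\max_{z\in\{0,1\}}|\alpha H_0(z)+\beta H_1(z)|\ge c_x(|\alpha|+|\beta|).
\]
Theorem~\ref{thm:2} and Lemma~\ref{lem:coef} now give $|\theta|/\sqrt N\le C_x(\Delta+1/N)$. Together with \eqref{eq:lower}, this settles the case $N\ge1$.
\end{proof}

\begin{remark}
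For $x\ge0$, the conditioning in \cite{LMT} is on the observable event $A_n=\{\min_iX_{i/n}<0\}\subset A$. Outside $A_n$ we have $\theta_n=1$, hence $\Xi_n\ge c\sqrt N$. Theorem~\ref{thm:2} then gives $\PP(A\setminus A_n)\le C/N$. So both theorems remain true, with the same proof of the lower bound, when $A$ is replaced by $A_n$ in the probabilities that concern $\Xi_n$.
\end{remark}

\section{The limit distributions}\label{sec:limit}

Let the $n$-th sample now come from \eqref{eq:sbm} with a parameter $\vartheta_n\to\vartheta\in[-1,1]$, with $x$ and $B$ fixed. In this section $\ell$ is the local time at time $1$ of the solution with parameter $\vartheta$, and $\cF=\sigma(B_t:t\le1)$. We say that $U_n\to U$ \emph{stably on $A$} if $\EE[Zf(U_n);A]\to\EE[Zf(U);A]$ for all bounded $\cF$-measurable $Z$ and all bounded continuous $f$.

\begin{theorem}\label{thm:3}
\begin{itemize}
\item[\rm(a)] If $(1-\vartheta_n^2)\sqrt n\to\infty$, then
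\[
n^{1/4}\sqrt{I(\vartheta_n)}\,(\theta_n-\vartheta_n)\longrightarrow\frac{W(\ell)}\ell\qquad\text{stably on }A.
\]
\item[\rm(b)] If $(1-\vartheta_n)\sqrt n\to\lambda\in[0,\infty)$, then
\[
\sqrt n\,(1-\theta_n)\longrightarrow\frac{\Pi(\lambda L)}L\qquad\text{stably on }A,
\]
where $L=\sqrt{2/\pi}\,\ell$ and $\Pi$ is a unit rate Poisson process independent of $B$.
\end{itemize}
\end{theorem}

Up to symmetry and extraction of subsequences, these two cases cover all sequences of parameters. Both follow from the next lemma. Its first step is a variant of the law of large numbers of \cite{LMT2}, and its second step is the orthogonality argument of \cite{J}. Here $q$ and $m$ are taken at $\theta=\vartheta_n$.

\begin{lemma}\label{lem:stable}
Let $f_n:\RR^2\to\RR$ be Borel, and let $g_n(u)=\int q(u,w)(e^{if_n(u,w)}-1)\vd w$. Assume that $\sqrt n\,\|g_n\|_\cD$ is bounded and that $\sqrt n\,m(g_n)\to\Psi$. Then, for every bounded $\cF$-measurable $Z$,
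\[
\EE\Bigl[Z\exp\Bigl(i\sum_{j=1}^nf_n(Y_{j-1},Y_j)\Bigr)\Bigr]\longrightarrow\EE[Ze^{\Psi\ell}].
\]
\end{lemma}

\begin{proof}
Constants may depend on the sequence $(g_n)$. The density of $Y_j$ is at most $Cj^{-1/2}$, so
\begin{equation}\label{eq:occ}
\sum_{j<n}\EE e^{-|Y_j|}\le C\sqrt n .
\end{equation}

\emph{Step 1.} For a start at $u$, the mean of $\Lambda_1$ is $\bar\ell(u)=\int_0^1p(t,u)\vd t$, and its second moment is at most $Ce^{-|u|}$. So $\Lambda_n-\sum_{j<n}\bar\ell(Y_j)$ is a sum of martingale differences, with variance $O(\sqrt n)$. Since $m(\bar\ell)=1$, the function $\tilde g_n=g_n-m(g_n)\bar\ell$ satisfies $m(\tilde g_n)=0$. The kernel of $Q^j$ differs from $(1+\vartheta_n\sgn w)p(j,u)$ by at most $C|w|/j$. Hence $|Q^j\tilde g_n|\le C/(j\sqrt n)$. Expanding the square and using \eqref{eq:occ},
\[
\EE\Bigl|\sum_{j<n}\tilde g_n(Y_j)\Bigr|^2\le\frac{C(1+\log n)}{\sqrt n}.
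\]
Thus $\sum_{j<n}g_n(Y_j)-m(g_n)\Lambda_n\to0$ in probability.

By (A3), the solutions with parameters $\vartheta_n$ and $\vartheta$ are ordered, so their $L^1$ distance at time $t$ is $|\vartheta_n-\vartheta|\,\EE\ell_t$. Tanaka's formula $\ell_1=|X_1|-|x|-\int_0^1\sgn(X_t)\vd B_t$ then shows that $\Lambda_n/\sqrt n\to\ell$ in probability. Setting $D_k=\prod_{j<k}(1+g_n(Y_j))$, we conclude that $D_n\to e^{\Psi\ell}$ in probability. Note that $|D_k|\le1$ is nonincreasing in $k$.

\emph{Step 2.} For large $n$, the sequence $D_k^{-1}\exp(i\sum_{j\le k}f_n(Y_{j-1},Y_j))$ is a martingale. Stop it as soon as $\sum_{j<k}|g_n(Y_j)|>R$, and call the result $(U_k)$. By \eqref{eq:occ}, it is stopped before time $n$ with probability at most $C/R$. It is bounded by a constant $C_R$, and the conditional variance of $U_{k+1}-U_k$ is at most $C_R|g_n(Y_k)|$.

Let $\mathcal Z_t=\exp(i\int_0^t\phi\vd B+\frac12\int_0^t\phi^2)$, with $\phi$ real, bounded and deterministic. This is a martingale whose increments over a time $1/n$ have conditional variance $O(1/n)$. By the conditional Cauchy--Schwarz inequality and \eqref{eq:occ},
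\[
|\EE[\mathcal Z_1U_n]-\EE\mathcal Z_1|\le\frac{C_{R,\phi}}{\sqrt n}\sum_{k<n}\EE|g_n(Y_k)|^{1/2}\le C_{R,\phi}\,n^{-1/4}.
\]
The variables $\mathcal Z_1$ are total in $L^2(\cF)$, so $U_n\to1$ weakly in $L^2(\cF)$. With Step 1, this gives $\EE[ZU_nD_n]\to\EE[Ze^{\Psi\ell}]$. Finally $|U_nD_n|\le1$, and $U_nD_n$ is the exponential in the statement unless the martingale was stopped. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We apply the lemma to $f_n=\eta k_t$, so that $g_n=V1$. Fix $r\in\RR$.

(a) Take $d=z/\sqrt{N\eps I}$ and $\xi=r/\sqrt{N\eps I}$, with $z$ fixed. By \eqref{eq:v}, $\sqrt n\,\|g_n\|_\cD$ is bounded. Since $\langle|k_\theta|^3\rangle\le C/\eps^2$,
\[
\sqrt n\,m(g_n)=-N\eps I\,(i\xi d+\xi^2/2)+O\bigl(N(|\xi|+|d|)^3\bigr)\longrightarrow-irz-r^2/2 .
\]
So $\eps S_n(t)/\sqrt{N\eps I}$ converges stably to $W(\ell)-z\ell$, which is almost surely nonzero on $A$. We conclude by \eqref{eq:switch}.

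(b) Fix $b>0$, and take $t=1-b/\sqrt n$ and $\eta=rb/\sqrt n$. The ratio $(1+\vartheta_nh)/(1+th)$ is monotone in $h$ and stays bounded at $h=\pm1$. So $q|k_t|$ is at most a constant times $\varphi(|u|+|w|)$, and $\sqrt n\,\|g_n\|_\cD$ is bounded.

We split $\sqrt n\,m(g_n)=\sqrt n\,\langle e^{i\eta k_t}-1\rangle$ in three parts. The set $\{u<0\}$ carries the weight $1-\vartheta_n$, so its contribution tends to $0$. The quadrant $\{u>0>w\}$ has mass $\eps/\sqrt{2\pi}$, and there $\eta k_t=-r$. On the quadrant $\{u,w>0\}$, $k_t$ is bounded and $qk_t\to\varphi(u+w)$. Altogether,
\[
\sqrt n\,m(g_n)\longrightarrow\sqrt{2/\pi}\,\bigl(\lambda(e^{-ir}-1)+irb\bigr).
\]
Thus $bS_n(t)/\sqrt n$ converges stably to $bL-\Pi(\lambda L)$. This limit is almost surely nonzero on $A$, where $L$ has a density. By \eqref{eq:switch}, $\{\sqrt n(1-\theta_n)\ge b\}=\{S_n(t)\le0\}$, and the result follows.
\end{proof}

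\section{Tests and quadratic risk}\label{sec:risk}

In this section $x=0$, so that $\PP(A)=1$.

\subsection{A hypothesis test}

Since $H_0$ and $H_1$ are even, the correction term of Theorem~\ref{thm:2} cancels on symmetric intervals:
\begin{equation}\label{eq:twosided}
\sup_{z\ge0}\bigl|\PP_\theta(|\Xi_n|>z)-\PP(|\Upsilon|>z)\bigr|\le\frac C{(1-\theta^2)\sqrt n}.
\end{equation}
Consider the test that rejects a given value $\theta$ when $|\Xi_n|$ exceeds a quantile of $|\Upsilon|$. By \eqref{eq:twosided}, the error on its level is $O(1/N)$, also when $\theta\neq0$.

\subsection{On the order of convergence}

The regression reported in \cite{LMT} gives an exponent close to $-0.18$, instead of $-1/4$, for the standard deviation of $\theta_n$. The next theorem shows that the true order is $n^{-1/4}\sqrt{\log n}$. On a logarithmic scale this function has slope $-1/4+1/(2\log n)$, which is about $-0.18$ at $n=1000$.

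\begin{theorem}\label{thm:4}
Let $x=0$. Uniformly for $\theta$ in compact subsets of $(-1,1)$,
\begin{equation}\label{eq:risk}
\EE_\theta(\theta_n-\theta)^2=\frac{\log n}{I(\theta)\sqrt{2\pi n}}+O(n^{-1/2}).
\end{equation}
Moreover, for each $\theta_0\in(-1,1)$,
\begin{equation}\label{eq:minimax}
\lim_{r\downarrow0}\ \liminf_{n\to\infty}\ \frac{\sqrt{2\pi n}}{\log n}\ \inf_{T_n}\ \sup_{|\theta-\theta_0|<r}\EE_\theta(T_n-\theta)^2=\frac1{I(\theta_0)},
\end{equation}
where the infimum is over all estimators based on the sample.
\end{theorem}

\begin{proof}
Constants may now depend on the compact set, and on the prior chosen below. We have $|\Xi_n|\le z_n:=2\sqrt I\,n^{1/4}$. From the density of $\ell$, we get $\PP(|\Upsilon|>z)=\sqrt{2/\pi}\,z^{-2}+O(z^{-6})$. By \eqref{eq:twosided},
\[
\EE_\theta\Xi_n^2=\int_0^{z_n}2z\,\PP(|\Upsilon|>z)\vd z+O(z_n^2/\sqrt n)=\frac{\log n}{\sqrt{2\pi}}+O(1).
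\]
This proves \eqref{eq:risk}, and with it the upper bound in \eqref{eq:minimax}.

For the lower bound we condition on $\mathbf R=(|Y_1|,\dots,|Y_n|)$. In the filtration of $Y$, the chain $|Y_i|$ is Markov with kernel $\bar q(r,r')=\varphi(r'-r)+\varphi(r'+r)$. So the law of $\mathbf R$ is free of $\theta$. Given $\mathbf R$, the signs form a finite model with likelihood proportional to $Z_n(\theta)$, whose Fisher information is $\sum_i\EE_\theta[k_\theta(Y_{i-1},Y_i)^2\mid\mathbf R]$. A direct computation gives
\[
\sum_{u=\pm r}(1+\theta\sgn u)\,q(u,w)=(1+\theta\sgn w)\,\bar q(r,|w|),
\]
where for $r=0$ both terms are counted and $\sgn0=0$. By induction, $\sgn Y_i$ has conditional mean $\theta$ for each $i\ge1$. The conditional information is therefore $\sum_i\gamma_\theta(|Y_{i-1}|,|Y_i|)$, with
\[
\gamma_\theta(r,r')=\frac1{2\bar q(r,r')}\sum_{u=\pm r}\ \sum_{w=\pm r'}(1+\theta\sgn u)\,q(u,w)\,k_\theta(u,w)^2 .
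\]
By \eqref{eq:Qprime} and the definition of $I$,
\begin{equation}\label{eq:gamma}
\begin{gathered}
0\le\varphi(w-u)\gamma_\theta(|u|,|w|)\le C\varphi(|u|+|w|),\\
\iint\varphi(w-u)\gamma_\theta(|u|,|w|)\vd u\vd w=I(\theta).
\end{gathered}
\end{equation}

Let $\varpi$ be a $C^1$ prior density, supported in a small compact neighbourhood of $\theta_0$, with $I_\varpi=\int\varpi'^2/\varpi<\infty$. Let $\bar\gamma$ and $\bar I$ be the averages of $\gamma_\theta$ and $I(\theta)$ under $\varpi$, and put $\mathcal I_n=\sum_i\bar\gamma(|Y_{i-1}|,|Y_i|)$. The van Trees inequality (A4), applied conditionally on $\mathbf R$, gives
\begin{equation}\label{eq:vt}
\int\EE_\theta(T_n-\theta)^2\varpi(\theta)\vd\theta\ge\EE\frac1{\mathcal I_n+I_\varpi}=\int_0^\infty e^{-bI_\varpi}\,\EE e^{-b\mathcal I_n}\vd b .
\end{equation}
We compute the last expectation under $\theta=0$, by Proposition~\ref{prop:key} with
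\[
V(u,w)=\varphi(w-u)\bigl(e^{-b\bar\gamma(|u|,|w|)}-1\bigr).
\]
As $\bar\gamma$ is bounded, \eqref{eq:gamma} gives $v\le Cb$, $\psi=b\bar I+O(b^2)$ and $a=1+O(b)$. Also $M(\omega)=\sqrt{2/\pi}\,\omega^{-1}+O(\omega^{-3})$ for $\omega>0$. So there is $b_0>0$ such that, for $0<b\le b_0$,
\[
\EE e^{-b\mathcal I_n}=\frac{\sqrt{2/\pi}}{\bar I\,b\sqrt n}+O\bigl(n^{-1/2}+n^{-3/2}b^{-3}\bigr).
\]
Integrating over $n^{-1/2}\le b\le b_0$, we see that the right side of \eqref{eq:vt} is at least $\log n/(\bar I\sqrt{2\pi n})-Cn^{-1/2}$. Finally $\bar I\to I(\theta_0)$ as the support of $\varpi$ shrinks to $\theta_0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The accuracy of the mixed normal approximation of the MLE is governed by $N=(1-\theta^2)\sqrt n$. The error is of exact order $|\theta|N^{-1/2}+N^{-1}$ when $N\geq1$, and a mixed Poisson law takes over when $N$ stays bounded. Paths with a small local time add a factor $\log n$ to the quadratic risk, and no estimator can avoid it locally uniformly.

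Our rates concern the distribution function of the estimator. We have not given a rate for the stable convergence of Theorem~\ref{thm:3}, nor for the estimator normalized by the observed information.

\section{Appendix}

We list the classical results used above.

\medskip\noindent\textbf{(A1)} (See \cite{L}.) The SBm is a strong Markov process with transition density
\[
p(t,w-u)+\theta\sgn(w)\,p(t,|u|+|w|).
\]
The pair formed by $|X|$ and the local time has the same law as for $\theta=0$.

\medskip\noindent\textbf{(A2)} (See \cite{BS}.) Consider a Brownian motion started at $y$. Its local time $\Lambda_t$ at zero has the law of $(|B_t|-|y|)^+$. At an independent exponential time of rate $s^2/2$, this local time is positive with probability $e^{-s|y|}$, and is then exponential with rate $s$. If $y=0$, the probability of having no zero in $(r_0,r)$ is $\frac2\pi\arcsin\sqrt{r_0/r}\le\sqrt{r_0/r}$. A Brownian bridge of length one from $u$ to $w$ hits zero with probability $e^{-2(uw)^+}$.

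\medskip\noindent\textbf{(A3)} (Comparison theorem \cite{LG}.) Two solutions of \eqref{eq:sbm} with the same $x$ and $B$, and with parameters $\theta\le\theta'$, satisfy $X_t\le X'_t$ almost surely for all $t$.

\medskip\noindent\textbf{(A4)} (Van Trees inequality \cite{GL}.) Consider a model on a finite set whose probabilities are positive and $C^1$ in $\theta$, with Fisher information $\mathcal I(\theta)$. For every $C^1$ density $\varpi$ with compact support in the parameter interval, and every estimator $T$,
\[
\int\EE_\theta(T-\theta)^2\varpi(\theta)\vd\theta\ge\Bigl(\int\mathcal I(\theta)\varpi(\theta)\vd\theta+\int\frac{\varpi'(\theta)^2}{\varpi(\theta)}\vd\theta\Bigr)^{-1}.
\]

\end{document}
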